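\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\DeclareMathOperator{\ehr}{ehr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\M}{\mathsf{M}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\Sc}{\mathscr{S}}

\title[Matroids are not Ehrhart positive: a short proof]{A short proof that matroids are not Ehrhart positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni showed that connected matroids with a negative Ehrhart coefficient exist on every number $n\geq 19$ of elements and in every rank $k\geq 3$. We give a short proof of these results, with the same numerical thresholds, that can be checked by hand. We use his sparse paving matroids, and we obtain the quadratic coefficient from inclusion--exclusion and one telescoping sum. A monotonicity property of the resulting formula replaces the computer verification of thousands of cases by a few evaluations of harmonic numbers and binomial coefficients.
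\end{abstract}

\maketitle

\section{Introduction}

Let $\PP\subseteq\mathbb{R}^n$ be a polytope with integer vertices. By a theorem of Ehrhart \cite{ehrhart}, there is a polynomial $\ehr(\PP,t)$ such that
\[ \ehr(\PP,t)=\#(t\PP\cap\mathbb{Z}^n) \]
for all positive integers $t$. The polytope is called \emph{Ehrhart positive} if the coefficients of this polynomial are all positive.

De Loera, Haws and K\"oppe \cite{deloera} conjectured that the base polytope of every matroid has this property, and Castillo and Liu \cite{castilloliu} extended the conjecture to integral generalized permutohedra. Positivity does hold for uniform matroids \cite{hypersimplices}, matroids of rank two \cite{fjs}, lattice path matroids \cite{fmp} and, according to a recent preprint, all positroids \cite{lishao2}. Nevertheless, Ferroni \cite{ferroni} disproved both conjectures by means of sparse paving matroids with many circuit-hyperplanes.

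His proof draws on two earlier papers. From \cite{hypersimplices} it takes a formula for the Ehrhart coefficients of hypersimplices in terms of weighted Lah numbers and Eulerian numbers. From \cite{minimal} it takes the effect of a circuit-hyperplane relaxation on the base polytope, and the Ehrhart polynomial of a minimal matroid. The estimates derived from these results apply to large ground sets, and the remaining cases are computed one at a time. These include all $n$ with $3589\leq n\leq 10438$ in rank $3$, and the cardinalities from $19$ to $54$.

The formula for the Ehrhart polynomial of a sparse paving matroid was later generalized by Hanely et al.\ \cite{hanely} and by Ferroni and Schr\"oter \cite{valuative}. In \cite[Corollary 7.13]{valuative} the counterexamples are recovered by evaluating it. Li and Shao \cite[Proposition 7.1]{lishao1} have found a counterexample of another kind, a transversal matroid of rank $45$.

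\subsection*{Outline and main results}

We give a short proof of the following two statements. Together they contain Theorems 1.5, 1.6, 1.7 and 6.4 of \cite{ferroni}. We write $\ehr(\M,t)$ for the Ehrhart polynomial of the base polytope of a matroid $\M$.

\begin{teo}[\cite{ferroni}]\label{thm:size}
For each $n\geq 19$, some connected matroid $\M$ of rank $9$ on $n$ elements satisfies $[t^2]\ehr(\M,t)<0$. When $n=20$, it can be chosen to have $159562$ bases.
\end{teo}

\begin{teo}[\cite{ferroni}]\label{thm:rank}
Suppose that $n\geq 3589$ and $3\leq k\leq n-3$, or that $n\geq 104$ and $4\leq k\leq n-4$. Then some connected matroid $\M$ of rank $k$ on $n$ elements satisfies $[t^2]\ehr(\M,t)<0$.
\end{teo}

The choice of matroids and the decision to study the quadratic coefficient are Ferroni's. Our contribution is the analysis of that coefficient, which uses no result of \cite{hypersimplices}, \cite{minimal} or \cite{ferroni}. It rests on one observation. In the inclusion--exclusion formula for the hypersimplex, every term after the first contributes negatively to the quadratic coefficient, and this contribution decreases as $n$ grows. Hence the first term bounds both the coefficient and its increments, and a counterexample for one value of $n$ yields counterexamples for all larger values.

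In Section \ref{sec:two} we construct the matroids and count the lattice points of their polytopes. In Section \ref{sec:three} we compute the quadratic coefficient, and in Section \ref{sec:four} we determine its sign. Besides standard facts on matroids and harmonic numbers, we quote one entry from the tables of constant weight codes. As in \cite{ferroni}, it is needed only for $n=19$.

\section{Sparse paving matroids and their polytopes}\label{sec:two}

We follow the terminology of \cite{oxley}. Put $E=\{1,\ldots,n\}$, and write $x(A)=\sum_{i\in A}x_i$ for $x\in\mathbb{R}^n$ and $A\subseteq E$. The \emph{base polytope} $\PP(\M)$ of a matroid $\M$ on $E$ is the convex hull of the indicator vectors of its bases. Edmonds \cite{edmonds} proved that
\begin{equation}\label{eq:edmonds}
\PP(\M)=\{x\in\mathbb{R}_{\geq0}^n : x(E)=\rk(E),\ x(A)\leq \rk(A)\text{ for all }A\subseteq E\}.
\end{equation}
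For the uniform matroid $\U_{k,n}$ this is the hypersimplex $\Delta_{k,n}=\{x\in[0,1]^n: x(E)=k\}$.

Duality preserves connectedness. It also preserves the Ehrhart polynomial, since it acts on base polytopes by $x\mapsto(1,\ldots,1)-x$. We may therefore assume throughout that
\[ 3\leq k\leq n/2, \qquad\text{and we put}\quad \ell=n-k. \]

\subsection{Codes}

By a \emph{code} we mean a family $\Sc$ of $k$-subsets of $E$ in which any two members share at most $k-2$ elements. The next two lemmas are well known; for the first, compare \cite[Lemma 8]{bansal}.

\begin{lema}\label{lem:matroid}
The $k$-subsets of $E$ outside a code $\Sc$ are the bases of a connected matroid $\M_\Sc$, and
\[ \PP(\M_\Sc)=\{x\in\Delta_{k,n}: x(S)\leq k-1\text{ for all }S\in\Sc\}. \]
\end{lema}

\begin{proof}
Set $\rk(A)=k-1$ for $A\in\Sc$, and $\rk(A)=\min(|A|,k)$ otherwise. Then $\rk(\varnothing)=0$, and adding an element raises $\rk$ by $0$ or $1$. The remaining rank axiom of Whitney \cite{whitney} requires that if neither of two elements $e,f\notin A$ raises the rank of $A$, then they do not raise it together. This is clear if $\rk(A)=k$. If $\rk(A)<k$, the hypothesis puts both $A\cup\{e\}$ and $A\cup\{f\}$ in $\Sc$, which is impossible. So $\rk$ defines a matroid with the stated bases, and \eqref{eq:edmonds} gives its polytope.

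The point $(k/n,\ldots,k/n)$ satisfies all the inequalities strictly, because $k^2/n\leq k/2<k-1$. Thus $\PP(\M_\Sc)$ has dimension $n-1$. A direct sum decomposition would impose a second linear equation, so $\M_\Sc$ is connected.
\end{proof}

\begin{lema}[\cite{grahamsloane}]\label{lem:code}
There is a code with exactly $\lceil\frac1n\binom nk\rceil$ members.
\end{lema}

\begin{proof}
Sort the $k$-subsets of $E$ by their sums modulo $n$. Exchanging one element changes the sum, so each of the $n$ classes is a code. Take a subfamily of a largest class.
\end{proof}

\subsection{Counting lattice points}

For $j\geq1$, define the polynomials
\[ p_j(m)=\binom{m+j-1}{j-1}\binom{m+\ell-1}{\ell-1},\qquad C_j(t)=\sum_{m=0}^{t-1}p_j(m). \]
The following is a form of \cite[Corollary 4.10]{ferroni}. We prove it by a direct count, in the manner of \cite[Section 5]{hanely}; see also \cite[Lemma 2.1]{liuzhang}.

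\begin{prop}\label{prop:count}
For every code $\Sc$ we have $\ehr(\M_\Sc,t)=\ehr(\U_{k,n},t)-|\Sc|\,C_k(t)$.
\end{prop}

\begin{proof}
We must discard the lattice points $x\in t\Delta_{k,n}$ with $x(S)>(k-1)t$ for some $S\in\Sc$. No point is discarded twice, since distinct $S,S'\in\Sc$ satisfy
\[ x(S)+x(S')=x(S\cup S')+x(S\cap S')\leq kt+(k-2)t. \]
Fix $S$ and put $m=kt-x(S)$, so that the condition reads $m<t$. The $k$ numbers $t-x_i$ with $i\in S$ are nonnegative and add up to $m$. So do the $\ell$ numbers $x_i$ with $i\notin S$. Since $m<t$, every such choice of integers gives a point of $t\Delta_{k,n}$, and there are $p_k(m)$ choices.
\end{proof}

\section{The quadratic coefficient}\label{sec:three}

Write $H_m=\sum_{i=1}^m 1/i$ and $H_m^{(2)}=\sum_{i=1}^m 1/i^2$, with $H_0=0$. We shall compare the two numbers
\begin{align}
u(k,n)&=\frac{k^2}{2}\left(H_{n-1}^2-H_{n-1}^{(2)}\right)-\sum_{j=1}^{k-1}(k-j)^2\rho_j(n),\label{eq:u}\\
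v(k,n)&=\frac1k\sum_{j=1}^{k-1}\frac1{j^2}\binom{n-k+j-1}{j-1},\label{eq:v}
\end{align}
where
\[ \rho_j(n)=\frac{n}{j(n-j)}\,(H_{n-1-j}-H_{j-1}). \]

\subsection{The hypersimplex}

\begin{lema}\label{lem:u}
We have $[t^2]\ehr(\U_{k,n},t)=u(k,n)$.
\end{lema}

\begin{proof}
Count the nonnegative integer solutions of $x(E)=kt$ by inclusion--exclusion on the coordinates that exceed $t$. This gives Katzman's formula \cite{katzman}
\[ \ehr(\U_{k,n},t)=\sum_{j=0}^{k-1}(-1)^j\binom nj\binom{(k-j)t+n-1-j}{n-1}. \]
The term $j=0$ is $\prod_{i=1}^{n-1}(1+kt/i)$, whose quadratic coefficient is the first term of \eqref{eq:u}. For $j\geq1$, put $y=(k-j)t$. The $j$-th term factors as
\[ -\frac{n}{j(n-j)}\;y\prod_{i=1}^{n-1-j}\left(1+\frac yi\right)\prod_{i=1}^{j-1}\left(1-\frac yi\right), \]
so its quadratic coefficient is $-(k-j)^2\rho_j(n)$.
\end{proof}

\subsection{The discarded points}

The next bound also follows from \cite[Lemma 6.1]{ferroni}, which is obtained there from the Ehrhart polynomial of a minimal matroid. A telescoping sum is enough.

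\begin{lema}\label{lem:v}
We have $\frac1n\binom nk\,[t^2]C_k(t)\geq v(k,n)$.
\end{lema}

\begin{proof}
For $j\geq1$ let $F_j(t)=t\binom{t+j-1}{j}\binom{t+\ell-1}{\ell-1}$. The definitions and Pascal's rule give
\begin{gather*}
F_j(m+1)=(m+\ell)\,p_{j+1}(m),\qquad F_j(m)=m\,\bigl(p_{j+1}(m)-p_j(m)\bigr),\\
(m+j)\,p_j(m)=j\,p_{j+1}(m).
\end{gather*}
Hence $F_j(m+1)-F_j(m)=(\ell+j)p_{j+1}(m)-jp_j(m)$. Summing over $0\leq m<t$, we get
\[ (\ell+j)\,C_{j+1}(t)=j\,C_j(t)+F_j(t). \]
Put $c_j=[t^2]C_j(t)$ and note that $[t^2]F_j(t)=1/j$. Taking quadratic coefficients and multiplying by $\frac1j\binom{\ell+j-1}{j-1}$ yields
\[ \binom{\ell+j}{j}c_{j+1}-\binom{\ell+j-1}{j-1}c_j=\frac1{j^2}\binom{\ell+j-1}{j-1}. \]
The sum of these equations for $1\leq j\leq k-1$ is $\frac kn\binom nk c_k-c_1=k\,v(k,n)$. Finally, $c_1\geq0$ because $C_1(t)=\binom{t+\ell-1}{\ell}$.
\end{proof}

Combining Proposition \ref{prop:count} with the last two lemmas, we obtain our criterion.

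\begin{cor}\label{cor:criterion}
Every code $\Sc$ satisfies
\[ [t^2]\ehr(\M_\Sc,t)\leq u(k,n)-\frac{|\Sc|}{\frac1n\binom nk}\,v(k,n). \]
In particular, the code of Lemma \ref{lem:code} gives a negative coefficient whenever $u(k,n)<v(k,n)$.
\end{cor}

\section{Constructing counterexamples}\label{sec:four}

\subsection{Monotonicity}

\begin{lema}\label{lem:growth}
The following inequalities hold:
\begin{align}
u(k,n)&\leq\frac{k^2H_{n-1}^2}{2}, & v(k,n)&\geq\frac{\binom{n-2}{k-2}}{k(k-1)^2},\label{eq:size}\\
u(k,n+1)-u(k,n)&\leq\frac{k^2H_{n-1}}{n}, & v(k,n+1)-v(k,n)&\geq\frac{\binom{n-2}{k-3}}{k(k-1)^2}.\label{eq:step}
\end{align}
\end{lema}

\begin{proof}
For $1\leq j<k$, the number $h=H_{n-1-j}-H_{j-1}$ is a sum of $n-2j$ positive terms, each at most $1/j$. Thus $0<h<n/j$. It follows that $\rho_j(n)=\bigl(\frac1j+\frac1{n-j}\bigr)h$ is positive, and that
\[ \rho_j(n+1)-\rho_j(n)=\frac{(n+1)/j-h}{(n-j)(n+1-j)}>0. \]
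So both bounds on $u$ follow by keeping only the first term of \eqref{eq:u}. That term equals $k^2\sum_{1\leq a<b<n}1/(ab)$, and its increment is $k^2H_{n-1}/n$. The terms of \eqref{eq:v} are positive and nondecreasing in $n$, and both bounds on $v$ follow by keeping only the last one.
\end{proof}

For fixed $k\geq3$, \eqref{eq:size} shows that $u(k,n)=O(\log^2n)$, while $v(k,n)$ grows at least linearly. \emph{This already gives connected counterexamples in every rank $k\geq 3$, for all large $n$.} It remains to obtain the stated thresholds.

\begin{cor}\label{cor:propagate}
Suppose that $u(k,n)<v(k,n)$ and
\begin{equation}\label{eq:slope}
\binom{n-2}{k-3}\geq k^3(k-1)^2\,\frac{H_{n-1}}{n}.
\end{equation}
Then $u(k,N)<v(k,N)$ for all $N\geq n$.
\end{cor}

\begin{proof}
As $n$ increases, the left side of \eqref{eq:slope} does not decrease and the right side does not increase. So \eqref{eq:slope} persists, and by \eqref{eq:step} the difference $v-u$ never decreases.
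\end{proof}

\subsection{The initial values}

We need $u$ at three points. The table lists the terms of \eqref{eq:u}, with the first term rounded up and the subtracted terms rounded down.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
$(k,n)$ & $H_{n-1}\approx$ & $H^{(2)}_{n-1}>$ & first term & subtracted terms & $u(k,n)<$\\ \hline
$(3,3589)$ & $8.76271$ & $1.6446$ & $338.14$ & $35.05,\ 3.88$ & $299.21$\\
$(4,104)$ & $5.21679$ & $1.635$ & $204.7$ & $47.3,\ 8.5,\ 1.2$ & $147.7$\\
$(9,19)$ & $3.49511$ & $1.590$ & $430.4$ & $232.3,\ 65.1,\ 25.9,\ 11.2,$ & $89$\\
 & & & & $4.7,\ 1.7,\ 0.5,\ 0$ &
\end{tabular}
\end{center}
The first two rows can be checked with the standard estimates
\[ 0<\log m+\gamma+\frac1{2m}-H_m<\frac1{12m^2},\qquad H_m^{(2)}>\frac{\pi^2}{6}-\frac1m, \]
where $\gamma=0.5772156\ldots$ is Euler's constant. The last row and \eqref{eq:step} also give
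\[ u(9,20)<89+\tfrac{81\cdot3.5}{19}<104. \]
The corresponding values of $v$ are
\begin{align*}
v(3,3589)&=\tfrac13\left(1+\tfrac{3587}{4}\right)=299.25,\\
v(4,104)&=\tfrac14\left(1+\tfrac{101}{4}+\tfrac{5151}{9}\right)>149,\\
v(9,19)&=\tfrac19\left(1+\tfrac{11}{4}+\tfrac{66}{9}+\tfrac{286}{16}+\tfrac{1001}{25}+\tfrac{3003}{36}+\tfrac{8008}{49}+\tfrac{19448}{64}\right)>68.8,\\
v(9,20)&=\tfrac19\left(1+\tfrac{12}{4}+\tfrac{78}{9}+\tfrac{364}{16}+\tfrac{1365}{25}+\tfrac{4368}{36}+\tfrac{12376}{49}+\tfrac{31824}{64}\right)>106.
\end{align*}

\begin{prop}\label{prop:ranges}
We have $u(k,n)<v(k,n)$ in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $k=3$ and $n\geq3589$;
\item $k=4$ and $n\geq104$;
\item $k=9$ and $n\geq20$;
\item $k\geq5$ and $\ell\geq52$.
\end{enumerate}
\end{prop}

\begin{proof}
In (a), (b) and (c), we have just checked the inequality for the smallest $n$. Condition \eqref{eq:slope} holds there as well, since
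\[ 1>108\cdot\tfrac{9}{3589},\qquad 102>576\cdot\tfrac{6}{104},\qquad 18564>46656\cdot\tfrac{4}{20}. \]
So Corollary \ref{cor:propagate} applies.

For (d), it suffices by \eqref{eq:size} to show that
\begin{equation}\label{eq:crude}
2\binom{n-2}{k-2}>k^3(k-1)^2H_{n-1}^2,\qquad n=k+\ell.
\end{equation}
At $(k,\ell)=(5,52)$ this reads $52470>2000H_{56}^2$, which holds because $H_{56}<5$. Raising $\ell$ by one multiplies the left side by $1+\frac{k-2}{\ell+1}\geq1+\frac3n$, and the right side by at most $(1+\frac1n)^2\leq1+\frac3n$. Raising $k$ by one multiplies the left side by $1+\ell z$, where $z=\frac1{k-1}\leq\frac14$. It multiplies the right side by at most $(1+z)^7$, and $(1+z)^7\leq1+16z$ on $[0,\frac14]$ by convexity. Both steps therefore preserve \eqref{eq:crude}.
\end{proof}

\subsection{The main theorems}

All the matroids below are connected, by Lemma \ref{lem:matroid}.

\begin{proof}[Proof of Theorem \ref{thm:size}]
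For $n\geq20$, apply Proposition \ref{prop:ranges}(c) and Corollary \ref{cor:criterion} to the code of Lemma \ref{lem:code}. When $n=20$, the resulting matroid has $\binom{20}{9}-8398=159562$ bases.

For $n=19$ we use the known bound $A(19,4,9)\geq6726$ for constant weight codes \cite[Table 2]{brouwer}. It says that there are $6726$ subsets of size $9$ of a $19$-element set, any two of which share at most $7$ elements. Since $\frac1{19}\binom{19}{9}=4862$, Corollary \ref{cor:criterion} gives
\[ [t^2]\ehr(\M_\Sc,t)<89-\tfrac{6726}{4862}\cdot68.8<0.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By duality we may assume that $k\leq n/2$. The ranks $k=3$ and $k=4$ fall under cases (a) and (b) of Proposition \ref{prop:ranges}. If $k\geq5$, then $\ell\geq n/2\geq52$, and case (d) applies. Corollary \ref{cor:criterion} completes the proof.
\end{proof}

\section{Final remarks}

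\begin{obs}
The only term dropped in Corollary \ref{cor:criterion} is $c_1=H_{\ell-1}/\ell$. Hence, if $|\Sc|=\frac1n\binom nk$, then
\[ [t^2]\ehr(\M_\Sc,t)=u(k,n)-v(k,n)-\frac{H_{\ell-1}}{k\ell}. \]
For $(k,n)=(9,20)$ this is approximately $97.617-106.797-0.030=-9.210$. It agrees with the value $-142179543511/15437822400$ found in \cite[Theorem 5.3]{ferroni}.
\end{obs}

\begin{obs}
For $(k,n)=(9,19)$ the same formula gives a positive number. This is why Lemma \ref{lem:code} does not suffice there. The full size of the quoted code is not needed, however: the estimate above works for any code with at least $6300$ members.
\end{obs}

\end{document}
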